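# On lines on monodromy surfaces and truncated solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramis conjectured that each line on the monodromy surface of a Painlevé equation is a one-parameter family of truncated solutions. We prove this for all differential Painlevé equations and all parameter values. The result needs no embedding of the surface: it holds for every curve parametrised by polynomials. We also prove a counterpart in every dimension. For the first, second and fourth Painlevé hierarchies, the polynomially parametrised subvarieties of half the dimension are exactly the closures of the families of truncated solutions with that number of parameters.

## 1. Introduction

Near a fixed singularity, the general solution of a Painlevé equation involves two mutually inverse exponentials, or two mutually inverse powers. Since Boutroux [Bt], solutions in which one of the two is absent have been called truncated. The Riemann–Hilbert map sends solutions to points of an affine surface, the monodromy surface. Although this map is transcendental, the known families of truncated solutions are sent to very simple algebraic curves.

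**Conjecture 1.1** (Ramis, see [RS]). *For each differential Painlevé equation and each choice of parameters, any line on the monodromy surface is a one-parameter family of truncated solutions.*

Roffelsen and Stokes [RS] realised the monodromy surfaces of $\mathrm{P_{VI}},\mathrm{P_{IV}},\mathrm{P_{II}},\mathrm{P_{I}}$ as affine del Pezzo surfaces. They checked the conjecture for these models against the asymptotic literature. Their work also shows that the notion of a line depends on the model, and that some conics carry truncated solutions too. This raises a broader question.

**Problem 1.2.** *Which intrinsic property singles out families of truncated solutions in a monodromy variety, for equations of any order?*

Our answer is that they are parametrised by polynomials.

### 1.1. Background

Van der Put and Saito [PS] listed ten rank two linear problems for the Painlevé equations and computed their monodromy surfaces. Other models appear in [CMR, JMR, RS].

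Truncated solutions have been studied one equation at a time: see [Ka, FIKN] for $\mathrm{P_I}$ and $\mathrm{P_{II}}$, [LDT] for $\mathrm{P_{III}}$ and $\mathrm{P_{IV}}$, [AK] for $\mathrm{P_V}$, and [Ji, Gu] for $\mathrm{P_{VI}}$. Lines are related to partial reducibility of monodromy in [Kl], and to coincidences of recessive solutions in [RS]. For higher-order equations, particular truncated solutions are constructed in [JM, DaZ, GKK]. We know of no earlier proof of Conjecture 1.1 for all equations and parameters, and of no version in higher dimension.

We start from the subvariety and construct the solutions. Several tools are borrowed:

- Curves dual to an action on a tree are used as in Culler–Shalen [CS]. For Fuchsian systems, polynomial curves in character varieties were studied by Whang [Wh].
- Gluing along slits goes back to the theory of branched coverings [Ne], and splitting a local system by recessive solutions is the abelianisation of [GMN, HN].
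- The analysis uses the Deift–Zhou method [DZ], and factorisation on a circle as in [CGL].

### 1.2. Main results

Consider linear problems $Y_z=A(z)Y$ with $A\in\mathfrak{sl}_2(\mathbb C(z))$. Each pole has an *order* $m_j\geq0$, which is twice its Katz invariant, so that Fuchsian poles have order $0$. Each irregular pole has an *irregular type* $Q_j$, and each pole of even order has an *exponent* $\theta_j$. Definitions are recalled in Section 2. Throughout, the exponents are arbitrary fixed complex numbers.

Let $o$ be the number of odd $m_j$. The monodromy variety $\mathcal M$ has dimension
$$2g=\sum_j(m_j+2)+o-6 .$$
We assume $g\ge1$. The ten cases with $g=1$ are listed in Table 1.

**Definition 1.3.** A *flat* is a $g$-dimensional subvariety of $\mathcal M$ that is the closure of the image of a polynomial map $\mathbb A^n\to\mathcal M$.

For $g=1$, every line in every affine model of $\mathcal M$ is a flat. We next make precise the two kinds of truncation.

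**Definition 1.4.** Fix the poles and the $Q_j$. A *family truncated at infinity* consists of linear problems $A(z;\tau,c)$ with irregular types $\tau Q_j$, holomorphic in
$$c\in\mathbb C^g,\qquad |\arg\tau|<\epsilon,\qquad |\tau|>K\log(2+|c|),$$
for some $\epsilon,K>0$, with the following properties.

1. The monodromy data do not depend on $\tau$. The resulting map $\Phi:\mathbb C^g\to\mathcal M$ is injective on a dense open set.
2. As $\tau\to\infty$, $A(z;\tau,0)\sim\tau\sum_{n\geq0}A_n(z)\tau^{-n/n_0}$ for some integer $n_0\geq1$.
3. Uniformly in $c$, $A(z;\tau,c)=A(z;\tau,0)+O(e^{-\epsilon|\tau|})$.

The estimates refer to the coefficients of the rational matrix $A$.

**Definition 1.5.** Let $g=1$, and let $t=0$ be a finite fixed singularity, with $t$ normalised as in Section 5. A *family truncated at $t=0$* has the form $A=F(z;t,u)$, where

- (a) $u=c\,t^\mu$ with $\operatorname{Re}\mu>0$, or
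- (b) $u=t(c+\log t)$, or
- (c) $u=\big(t(c+\log t),\,t(c+\log t)^2\big)$.

The coefficients of $F$ are meromorphic on the surface $S=\{|t|<\epsilon\}\times\mathbb C$ in cases (a) and (b), and on $S=\{u_1^2=tu_2,\ |t|<\epsilon\}$ in case (c). For general $c$, the monodromy data $\Phi(c)$ do not depend on $t$.

For $\mathrm{P_{VI}}$, Definition 1.5 is used at all three fixed singularities. Case (c) describes logarithmic solutions and is needed only for certain parabolas.

**Theorem A** (Ramis' conjecture). *Let $P$ be a flat on any of the ten monodromy surfaces, with any exponents. There is a family, truncated in the sense of Definition 1.4 or 1.5, whose monodromy map is the normalisation $\Phi:\mathbb C\to P$. If $P$ is a line, $\Phi$ is an isomorphism.*

The Painlevé transcendent itself inherits the behaviour of $A$; see Corollary 4.4 and the end of Section 5.

| Equation | Orders | Pieces after cutting one vanishing arc | Essential curves |
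|---|---|---|---|
| $\mathrm{P_{VI}}$ | $0,0,0,0$ | no arcs | yes |
| $\mathrm{P_{V}}$ | $0,0,2$ | $D_2^*$, or $D_1^*\sqcup D_1^*$ | yes |
| $\mathrm{P_{V}^{deg}}$ | $0,0,1$ | $D_1^*$ | yes |
| $\mathrm{P_{III}^{D_6}}$ | $2,2$ | $D_4$ | yes |
| $\mathrm{P_{III}^{D_7}}$ | $1,2$ | $D_3$ | yes |
| $\mathrm{P_{III}^{D_8}}$ | $1,1$ | $D_2$ | yes |
| $\mathrm{P_{IV}}$ | $0,4$ | $D_4$, or $D_2\sqcup D_2^*$, or $D_3\sqcup D_1^*$ | no |
| $\mathrm{P_{II}^{FN}}$ | $0,3$ | $D_3$, or $D_2\sqcup D_1^*$ | no |
| $\mathrm{P_{II}^{JM}}$ | $6$ | $D_2\sqcup D_4$, or $D_3\sqcup D_3$ | no |
| $\mathrm{P_{I}}$ | $5$ | $D_2\sqcup D_3$ | no |

*Table 1. The Painlevé cases. In the third column, $D_m$ is a disc with $m$ marked points and $D_m^*$ is a once-punctured one (Section 3).*

Call a simple closed curve avoiding the poles *essential* if each of its sides contains an irregular pole or at least two Fuchsian poles.

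**Theorem B** (Flats in every dimension). *Let the orders and exponents be arbitrary.*

1. *For every family truncated at infinity, $\Phi$ is polynomial. Hence the closure of its image is a flat.*
2. *Every flat on which no essential curve has monodromy of constant trace arises in this way.*

There are no essential curves when the orders are $(m)$ or $(0,m)$. These are the linear problems of the first, second and fourth Painlevé hierarchies, with all their times.

**Corollary C.** *For these hierarchies, in every order and for all exponents, the flats are exactly the closures of the families truncated at infinity.*

### 1.3. Outline

Section 2 describes the monodromy varieties. Section 3 shows that a flat either has a constant trace or is obtained by shearing along arcs. Section 4 treats the second alternative and proves Theorem B. Section 5 treats the first alternative for $g=1$ and completes the proof of Theorem A. We conclude in Section 6.

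## 2. Monodromy varieties

### 2.1. Associated linear problems

At a Fuchsian pole, $A\,dz$ has at most a simple pole, and its residue has eigenvalues $\pm\theta$. At a pole of order $m\geq1$, with local coordinate $x$, there is a formal solution
$$F(x)\,x^{\theta\sigma_3}e^{-Q\sigma_3}\quad(m\text{ even}),\qquad F(x)\,x^{-\sigma_3/4}Ue^{-Q\sigma_3}\quad(m\text{ odd}).\tag{2.1}$$
Here $F\in\mathrm{SL}_2(\mathbb C[[x]])$ and $U=\frac1{\sqrt2}\left(\begin{smallmatrix}1&i\\ i&1\end{smallmatrix}\right)$. The irregular type $Q$ is a polynomial of degree $m$ in $x^{-1/2}$, with the parity of $m$ and no constant term.

The *times* are the positions of the poles and the irregular types, modulo Möbius transformations.

### 2.2. Derivation of the monodromy variety

Let $\Sigma$ be a sphere with a puncture for each Fuchsian pole, and a boundary circle with $m$ marked points for each pole of order $m\ge1$. The marked points represent the directions in which a branch of $e^{\pm Q}$ decays fastest.

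Monodromy data are taken with respect to an identification of $\Sigma$ with the $z$-sphere blown up at its irregular poles, up to isotopy. We are free to choose this identification. For $g=1$, the times together with an identification form the universal cover of the domain of $t$, so the choice selects a sheet or a sector.

A *Stokes local system* is an $\mathrm{SL}_2$-local system $V$ on $\Sigma$ with a line, called a *flag*, at each marked point. The flags at the two ends of each boundary interval are required to be transverse. A linear problem gives such a system, the flags being its recessive solutions.

The exponents fix the traces at the punctures. They also fix the formal monodromy on each circle of even order, which is the holonomy obtained from the identifications $\ell_k\cong V/\ell_{k+1}\cong\ell_{k+2}$ of successive flags.

We use the Riemann–Hilbert–Birkhoff correspondence in the following form [Bo, PS]. For fixed times, Stokes local systems are equivalent to differential modules over $\mathbb C(z)$ with the given irregular types. Each is realised by a connection on a bundle with trivial determinant, having the local forms of Section 2.1, for any exponents compatible with its monodromy. The bundle need not be trivial.

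Encode $V$ by a tuple of matrices at a base point. The tuple consists of the monodromies of generators of $\pi_1(\Sigma)$ and, for each boundary interval, the projector onto one flag along the other. These tuples form an affine variety, and $\mathcal M$ is its affine quotient by conjugation. For $g=1$ this is the surface of [PS].

We call $V$ *irreducible* if its tuple is. Irreducible points of $\mathcal M$ are isomorphism classes. There are only finitely many reducible points, because a rank one constituent is determined by a choice of sign of each exponent.

### 2.3. Polynomial families

A *polynomial family* is a Stokes local system over $\mathbb C[s]$ with constant traces at the punctures. Thus its monodromy lies in $\mathrm{SL}_2(\mathbb C[s])$, and successive flags are complementary summands of $\mathbb C[s]^2$.

**Lemma 2.1.** *Every nonconstant polynomial map $\mathbb A^1\to\mathcal M$ comes from a polynomial family.*

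*Proof.* The generic point is irreducible, so the tuples above it form a $\mathrm{PGL}_2$-torsor over $\mathbb C(s)$. By Tsen's theorem there is a tuple defined over $\mathbb C(s)$.

The words in this tuple span the matrix algebra and have polynomial traces. The $\mathbb C[s]$-algebra they generate therefore lies in the lattice dual, under the trace form, to a basis of words. It is thus a finite module and preserves a free lattice in $\mathbb C(s)^2$. The images of the projectors are summands of this lattice. ∎

## 3. Flats on the monodromy variety

### 3.1. Vanishing arcs

An *arc* is a simple path from a marked point to a different marked point or to a puncture. An arc of the first kind *vanishes* for $V$ if transport along it identifies the two flags. An arc of the second kind *vanishes* if the transported flag is invariant under the monodromy around the puncture.

Cut $\Sigma$ along a vanishing arc, and collapse each resulting boundary segment to a marked point. There are two such segments in the first case. In the second there is one, and the puncture disappears. The boundary intervals are unchanged, so we obtain a Stokes local system on the new surface, which may be disconnected.

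We recover $V$ from a gluing map across the arc, which preserves the flag. Composing this map with a unipotent transformation fixing the flag is called *shearing*. Shearing does not change the exponents.

Suppose $V$ is cut successively along $k$ vanishing arcs. Call the final components *pieces*. The *shear space* of $V$ consists of all regluings of these pieces that induce the same maps on the flags as $V$ does. It is parametrised polynomially by $\mathbb C^k$.

For a connected surface put $e=\sum_j(m_j+2)-4$, and add over components. Each cut lowers $e$ by two, and $e(\Sigma)=2g+2-o$. Hence
$$o+\sum_{\text{pieces}}e=2(g+1-k).\tag{3.1}$$

### 3.2. The tree of a polynomial family

**Lemma 3.1.** *Let $V$ be a polynomial family on a connected surface of genus zero. If there are no marked points, assume $V$ is irreducible over $\mathbb C(s)$. Then one of the following holds:*

1. *some arc vanishes for all $s$;*
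2. *some essential curve has constant trace;*
3. *$V$ is isomorphic to a constant family.*

*Proof.* Nagao's theorem [Se, II.1.6] states that
$$\mathrm{SL}_2(\mathbb C[s])=\mathrm{SL}_2(\mathbb C)*_{B(\mathbb C)}B(\mathbb C[s]),$$
where $B$ denotes the upper triangular subgroup. The associated tree $T$ has two kinds of vertices. *Flags* are rank one summands of $\mathbb C[s]^2$, and *planes* are $\mathbb C$-spans of bases of determinant one. A flag is adjacent to a plane if it is generated by a vector of that plane.

Transverse flags have a common neighbour. An element fixing an edge has constant trace. Conversely, an element of constant trace fixes a flag.

Choose an equivariant map from the universal cover of the surface to $T$ with the following properties. It sends marked points to their flags, sends boundary intervals homeomorphically to paths of length two, and is locally constant near the punctures with value a vertex. Make it transverse to the midpoints of the edges. Their preimage descends to a compact one-manifold $\Gamma$ with two endpoints on each boundary interval. Choose the map so that $\Gamma$ has as few components as possible.

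A closed component of $\Gamma$ has constant trace. If it is essential, (2) holds. Otherwise it bounds a disc with at most one puncture. We could then redefine the map on each lift of this disc to be the vertex on its outer side, contradicting minimality. So assume that $\Gamma$ has no closed components.

Each component of the complement of $\Gamma$ carries a flat flag or a flat plane. If there are no marked points, then $\Gamma$ is empty, and irreducibility gives (3).

Otherwise, each boundary component of a flag region contains a marked point. If such a region contains a second marked point or a puncture, an arc inside it gives (1). If this never happens, every flag region is a disc cut off by one component of $\Gamma$ around one marked point. The rest of the surface is then connected and carries a flat plane adjacent to all the flags. This is (3). ∎

### 3.3. Classification

**Proposition 3.2.** *Let $P$ be a flat on which no essential curve has constant trace. Then $P$ lies in the closure of a shear space whose pieces have no vanishing arcs, and which has one of the following forms.*

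- **(I)** *$k=g$. The pieces are of types $D_2$, $D_3$, $D_1^*$, and there are $2-o$ pieces of the last two types.*
- **(II)** *$k=g$ and $o=0$. One piece is $D_4$ or $D_2^*$, and the others are $D_2$.*
- **(III)** *$k=g+1$ and $o=0$. All pieces are $D_2$.*

*Proof.* Let $f:\mathbb A^n\to P$ be dominant, and choose $x_0$ with $f(x_0)$ irreducible. There are countably many essential curves. Hence on a very general line through $x_0$, the map $f$ and all their traces are nonconstant.

Lift such a line by Lemma 2.1, and cut along vanishing arcs as long as possible. The process stops by (3.1): transversality excludes $D_1$, so every piece has $e\ge0$. An essential curve in a piece is essential in $\Sigma$. By Lemma 3.1, all pieces therefore carry constant families.

The gluing maps act on the flags by units of $\mathbb C[s]$, which are constants. So the line maps into a shear space of $f(x_0)$. There are only countably many such spaces. By Baire's theorem, the closure of one of them contains $P$.

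Comparing dimensions gives $k\geq g$, so (3.1) gives $k\in\{g,g+1\}$. The possible pieces with $e\le2$ are:

- $D_2$, with $e=0$;
- $D_3$ and $D_1^*$, with $e=1$;
- $D_4$, $D_2^*$ and the annulus with orders $(1,1)$, with $e=2$.

The annulus is excluded, since its core would have constant trace. Now (3.1) gives the list. ∎

**Remark 3.3.** For generic exponents, the arcs in Table 1 recover the curves found in [RS]. There are $5$ for $\mathrm{P_I}$, $6+3$ for $\mathrm{P_{II}}$ and $8+4+4$ for $\mathrm{P_{IV}}$. An arc to a puncture is counted once for each eigenvalue. The last summands for $\mathrm{P_{II}}$ and $\mathrm{P_{IV}}$ are the distinguished conics of that paper.

## 4. Truncation at infinity

In Sections 4.1–4.3 we fix a shear space as in Proposition 3.2.

### 4.1. The phase function

Realise each piece with $m$ marked points as the $w$-plane, with the function $\varphi=\pm w^{m/2}$ and with its puncture, if any, at the *centre* $w=0$. The $m$ rays on which $\varphi$ is real end at the marked points. They divide the piece into *faces*, each mapped onto the upper half-plane by a branch of $\varphi$.

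Restore the arcs in the reverse order of cutting. For the $j$-th arc choose $z_j$ with $\operatorname{Re}z_j>0$, and with positive imaginary part larger than those already chosen. Next to each marked point created by this cut, the quadrant $\operatorname{Re}\varphi>0$, $\operatorname{Im}\varphi\geq\operatorname{Im}z_j$ lies in one face. Slit that face along $\varphi\in z_j+\mathbb R_{\geq0}$.

- For an arc between marked points there are two slits. Glue them crosswise. Their common *tip* has local coordinate $(\varphi-z_j)^{1/2}$, and the two seams form the arc.
- For an arc to a puncture there is one slit. Close it again and place the puncture at its tip.

Each step undoes one cut. After adding a point at each end we get a compact Riemann surface of genus zero, identified with $\Sigma$ as in Section 2.2. On it $\varphi^2$ is a rational function, with a pole of order $m_j$ at the $j$-th end.

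Let $Q_j$ be the polar parts of $\varphi$. These are the irregular types for Definition 1.4. Choose the coordinate $z$ so that $\infty$ is a general point.

The *sites* are the tips, together with the centres of the pieces other than $D_2$. The *edges* are the seams and the rays from these centres. At a site $p$ there is a local coordinate $w$ with
$$w^{m_p/2}=\tau\big(\varphi-\varphi(p)\big).\tag{4.1}$$
Here $m_p=m$ at a centre, $m_p=4$ at an unpunctured tip, and $m_p=2$ at a punctured tip.

The double cover on which $\varphi$ is single-valued is branched at the odd poles and odd sites. In case (I) it has two branch points and is rational. In cases (II) and (III) it is trivial.

### 4.2. Parametrices

On each face, the flags at the two adjacent marked points give a splitting $V=V_\varphi\oplus V_{-\varphi}$. Here $V_\varphi$ is the flag at which the branch $\varphi$ tends to $+\infty$. On an edge, use the branch with positive real part. Crossing the edge then preserves $V_\varphi$.

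Regluing by the diagonal parts of the transition maps gives a local system $V^{\mathrm{ab}}$. It is the direct image of a rank one system on the double cover, and it is the same throughout the shear space. We write matrices in unimodular flat bases of $V^{\mathrm{ab}}$ adapted to the splitting, with $V_\varphi$ first.

A point $V_c$ of the shear space is obtained by inserting jumps
$$\begin{pmatrix}1&c_j\\0&1\end{pmatrix}$$
on the seams, and fixed jumps of the same shape on the rays.

**Exponents.** At an even pole, let $\nu_p=\pm\theta_p$ be the prescribed exponent of $V_\varphi$. At an unpunctured tip put $\nu_p=0$. At a punctured tip take $\nu_p=\pm\theta_p$ so that $e^{2\pi i\nu_p}$ is the holonomy of $V_\varphi$, with $\nu_p\geq0$ if $2\theta_p\in\mathbb Z$.

In cases (II) and (III) we single out a *distinguished site* $p_0$. There we instead define $\nu_{p_0}$ by requiring that the exponents of a global branch of $\varphi$ sum to zero. In case (II), $p_0$ is the centre of $D_4$ or $D_2^*$.

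In case (III), let $d\in\mathbb Z$ be the sum of the exponents of $V_\varphi$ before this change. Choose the global branch so that $d\leq0$. Both $V_\varphi$ and $V_{-\varphi}$ occur as the flag of some arc, since otherwise every $V_c$ would be reducible. Let $p_0$ be the tip of an arc with flag $V_\varphi$, and arrange that its $z_j$ has strictly the smallest real part. Set its $c_j$ equal to $1$. Diagonal automorphisms of $V^{\mathrm{ab}}$ rescale this coordinate, so the closure of the image in $\mathcal M$ is unchanged.

In all cases we now have $c\in\mathbb C^g$ and a polynomial map $\Phi(c)=[V_c]$. The closure of its image is irreducible, has dimension at most $g$, and contains $P$. So it equals $P$.

**Lemma 4.1.** *There is a matrix $N(z)$ of determinant one with monodromy $V^{\mathrm{ab}}$, holomorphic away from the poles and sites, with the following behaviour. At even poles and sites, $N(z)(z-p)^{-\nu_p\sigma_3}$ is holomorphic. At a branch point $b$, $N=O(|z-b|^{-1/4})$.*

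*Proof.* In cases (II) and (III), take $N=\prod_p(z-p)^{\nu_p\sigma_3}$.

In case (I), let $b_1,b_2$ be the branch points and put $\xi^2=(z-b_1)/(z-b_2)$. Let $\xi_p$ be the point above $p$ on the sheet to which $\nu_p$ refers. Take
$$N=\xi^{-\sigma_3/2}\,U\prod_p\Big(\frac{\xi-\xi_p}{\xi+\xi_p}\Big)^{\nu_p\sigma_3}.$$
Its columns define a rank one system on the punctured $\xi$-sphere. This system has the required holonomy at each $\pm\xi_p$. At the ramification points both holonomies are $-1$, because an antidiagonal unimodular matrix squares to $-I$. On a sphere, local holonomies determine a rank one system. ∎

Put $N_p=w^{\nu_p\sigma_3}$ at even sites and $N_p=w^{\sigma_3/4}U$ at odd sites. In a suitable basis, $NN_p^{-1}$ is holomorphic and unimodular at $p$. At an odd site this holds because the product is single-valued and $O(|w|^{-1/2})$. The same argument shows that $N$ has the behaviour required by (2.1) at odd poles.

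**Lemma 4.2.** *At each site there is a linear problem in $w$ with a solution*
$$\Psi_p=F_p(w)N_p(w)e^{-w^{m_p/2}\sigma_3},\qquad F_p\sim I+F_{p,1}w^{-1}+\cdots\quad(w\to\infty),$$
*which has the jumps of $V_c$ on the edges at $p$. The problem is regular at $w=0$, or Fuchsian with the prescribed exponent if $p$ is a puncture. At a tip other than $p_0$,*
$$F_p=\begin{pmatrix}1&c_jf(w)\\0&1\end{pmatrix},\qquad f=O(1/w).$$

*Proof.* The data near $p$ form a Stokes local system on $D_3$, $D_4$, $D_1^*$ or $D_2^*$. Realise it by a connection on $\mathcal O(n)\oplus\mathcal O(-n)$ with the stated local forms. In all four cases the polar divisor has degree three.

If $n>0$, then $\mathcal O(n)$ is invariant, since there is no nonzero map $\mathcal O(n)\to\mathcal O(1-n)$. So it suffices to exclude invariant subbundles of positive degree.

At an odd centre, ramification excludes invariant subbundles altogether. At an even centre, an invariant subbundle would give a vanishing arc in the piece.

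At a tip, first take $c_j=1$. The only invariant subbundle is $V_\varphi$. Its exponent at $w=0$ is the one first assigned to the tip; in the resonant case this holds because the solution without logarithm has the larger exponent. By the residue formula its degree is $d\leq0$ if $p=p_0$, and zero otherwise. Hence the bundle is trivial, and a constant gauge transformation normalises $F_p$.

When the degree is zero, the system is triangular, with diagonal solutions $(w^{\nu_p}e^{-w^{m_p/2}})^{\pm1}$. Conjugation by $\operatorname{diag}(c_j,1)$ gives the model for $c_j\neq0$, and the formula extends to $c_j=0$. ∎

### 4.3. The Riemann–Hilbert problem

**Proposition 4.3.** *The map $\Phi$ is the monodromy map of a family truncated at infinity.*

*Proof.* Use the coordinates (4.1), and put
$$E_p=Ne^{-\tau\varphi(p)\sigma_3}N_p^{-1}.$$
In cases (II) and (III), first multiply the diagonal matrix $N$ by a $z$-independent diagonal matrix so that $E_{p_0}$ does not depend on $\tau$. This factor is $e^{\tau\varphi(p_0)\sigma_3}$ times a power of $\tau^{\sigma_3}$.

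Fix small disjoint discs around the sites. We seek $Y$ in the form
$$Y=RNe^{-\tau\varphi\sigma_3}\ \text{ outside the discs},\qquad Y=RE_p\Psi_p\ \text{ in the disc at }p .$$
Then $Y$ has exactly the jumps of $V_c$ provided that $R$ has the following jumps.

*On an edge outside the discs*, the jump is
$$N\begin{pmatrix}1&*\,e^{-2\tau\varphi}\\0&1\end{pmatrix}N^{-1},$$
where $*$ is $c_j$ or a constant. After the normalisation of $N$, the exponential factor is $e^{-2\tau\varphi}$ in cases (I) and (II). In case (III) it is $e^{-2\tau(\varphi\mp\varphi(p_0))}$. By the choice of the $z_j$, for small $|\arg\tau|$ the jump is
$$I+O\big((1+|c|)\,e^{-\epsilon'|\tau|(1+|\varphi|)}\big).$$

*On the circle around $p$*, the jump is $E_pF_pE_p^{-1}$. There are three possibilities.

- At a tip other than $p_0$, it is $I+O\big(|c|e^{-\epsilon'|\tau|}\big)$, by Lemma 4.2.
- At $p_0$, it is $I+O(\tau^{-2/m_p})$, with a full expansion in $\tau^{-2/m_p}$.
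- At an odd site, $\varphi(p)=0$ and $E_p=E(z)\tau^{-\sigma_3/(2m_p)}$. The jump is $I+O(\tau^{-1/m_p})$, with a full expansion in $\tau^{-1/m_p}$.

The last two jumps do not depend on $c$.

We now apply the small norm theorem [DKMVZ, §7; FIKN, Ch. 8]. If a jump on a fixed contour is close to $I$ in $L^2\cap L^\infty$, there is a unique solution with $R(\infty)=I$, given by a Neumann series. Off the contour it inherits holomorphic dependence on parameters and asymptotic expansions from the jump.

Thus $R$ exists for $|\tau|>K\log(2+|c|)$, with $K$ large. It has an expansion in $\tau^{-1/6}$, and it differs from its value at $c=0$ by $O(e^{-\epsilon|\tau|})$.

Near a pole of $\varphi$, the jumps are analytic in sectors and equal $I$ to all orders. So $R$ has an asymptotic Taylor series there, and $Y$ has the form (2.1) with irregular type $\tau Q_j$. Its recessive solutions are the flags of $V_c$.

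It follows that $A=Y_zY^{-1}$ is a linear problem with the prescribed exponents and monodromy data $\Phi(c)$. Outside the discs,
$$A=R_zR^{-1}+R\big(N_zN^{-1}-\tau\varphi_zN\sigma_3N^{-1}\big)R^{-1}.\tag{4.2}$$
The coefficients of $A$ are linear combinations of its values at finitely many fixed points. This gives properties (2) and (3) of Definition 1.4.

Finally, an isomorphism $V_c\cong V_{c'}$ preserves the splittings, so it induces an automorphism of the rank one system on the double cover. In case (I) this automorphism is a scalar. In the other cases it is a constant diagonal matrix commuting with a nontrivial jump at $p_0$, so again a scalar. Hence $c=c'$. Thus $\Phi$ is injective on the dense open set where $V_c$ is irreducible. ∎

For $g=1$, the Painlevé variable along the ray is $t=C\tau^\kappa$ with $\kappa>0$. The constant $C$ is nonzero. Otherwise a dilation of $z$ by a power of $\tau$ would make each irreducible $A(z;\tau,c)$ conjugate to a matrix independent of $\tau$. Properties (2) and (3) would force its conjugation invariants to be independent of $c$, contradicting (1). So $t\to\infty$.

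To pass to the nonlinear equation, let $v$ span an eigenline of the leading coefficient of $A$ at an irregular pole. The Painlevé coordinate, or in general the $g$ Garnier coordinates, are the movable zeros of $b(z)=\det(v,A(z)v)$.

**Corollary 4.4.** *For any choice of this eigenline, the family can be chosen so that $b$ has a nonzero asymptotic expansion. Its divisor of zeros, as a point of projective space, then has an expansion in fractional powers of $\tau$ which does not depend on $c$.*

*Proof.* In case (I), the limit of $A/\tau$ in (4.2) has two-valued eigenlines, so it has no constant eigenline.

In the other cases, outside the discs
$$R=I+\frac{\tau^{-2/m_{p_0}}X}{z-p_0}+\cdots,$$
where $X$ is a nonzero multiple of a diagonal conjugate of $F_{p_0,1}$. By (4.2), the expansion of $b$ is nonzero if the appropriate off-diagonal entry of $X$ is nonzero.

That entry vanishes only if the limit of $v$ spans a constant invariant line of the model at $p_0$. Such a line has degree zero, so we are in case (III) with $d=0$. There either global branch was allowed, and we take the other one. ∎

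### 4.4. The converse

**Proposition 4.5.** *The monodromy map of any family truncated at infinity is polynomial.*

*Proof.* The map $\Phi$ is holomorphic. We compute $\Phi(c)$ at $\tau=2K\log(2+|c|)$, where $A/\tau$ is bounded uniformly in $c$. By Gronwall's inequality, transport along any fixed path is $O(e^{C\tau})$.

We claim the same bound for the projectors. At an odd pole, first pass to $x^{1/2}$ and shear. The leading coefficient of $A/\tau$ then has fixed distinct eigenvalues, as it does at an even pole.

The recursion that diagonalises the polar part divides only by their difference. It therefore yields a polynomial gauge transformation which, together with its inverse, is uniformly bounded on a fixed disc. The new matrix is
$$-\tau Q'\sigma_3+\theta\sigma_3/x+O(\tau),$$
with $\theta=0$ in the odd case.

Along the ray to a marked point, the Volterra equation for the recessive solution has kernel $O(\tau)$. So this solution, normalised by its asymptotics, is $O(e^{C\tau})$ on the boundary of the disc. Wronskians of successive normalised solutions are bounded away from zero. This proves the claim.

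Every regular function on $\mathcal M$ thus pulls back to an entire function bounded by a power of $2+|c|$. It is a polynomial by Liouville's theorem. ∎

Propositions 3.2, 4.3 and 4.5 prove Theorem B. A generically injective polynomial map from $\mathbb C$ onto a curve is its normalisation. So they also prove Theorem A for flats without a constant trace.

## 5. Truncation at a finite singularity

Now let $g=1$, and suppose that an essential curve $\gamma$ has constant trace on $P$. Each side of $\gamma$ contains two punctures, one circle of order two, or one circle of order one.

### 5.1. Conics on the monodromy surface

Let $M$ be the monodromy along $\gamma$. The data on one side are encoded by a single further matrix $B$. In the three cases, $B$ is respectively:

- the monodromy around one puncture;
- the projector onto one flag along the other;
- the nilpotent matrix whose image is the flag, normalised by $\operatorname{tr}MB=1$.

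Encode the other side by $B'$. When $\operatorname{tr}M$ is fixed, the exponents fix $\operatorname{tr}B$, $\det B$ and $\operatorname{tr}MB$, and likewise for $B'$. Conversely, every triple with these invariants is a Stokes local system.

Let $\langle\,,\rangle$ be the trace form applied to traceless parts. Put
$$h=\langle M,M\rangle,\qquad \beta=\langle M,B\rangle,\qquad \Delta=h\langle B,B\rangle-\beta^2,$$
and define $\beta',\Delta'$ similarly. Then $\Delta=0$ if and only if $M$ and $B$ have a common eigenvector.

The remaining invariants of the triple are $x=\langle B,B'\rangle$ and the volume $y$ spanned by the three traceless parts, normalised so that $y^2$ is their Gram determinant. Thus $P$ lies on the conic
$$y^2=-hx^2+2\beta\beta'x+\text{const},\qquad\text{on which}\qquad hy^2=\Delta\Delta'-(hx-\beta\beta')^2 .$$

**Lemma 5.1.** *After possibly exchanging the two sides, $P$ is parametrised isomorphically by triples $(M,B_c,B')$, $c\in\mathbb C$, of one of two kinds.*

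1. *The matrix $M$ is diagonal or equal to $\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $B_c=\left(\begin{smallmatrix}b_1&c\\0&b_2\end{smallmatrix}\right)$, and $B'_{21}\neq0$.*
2. *The matrix $M$ equals $\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, both sides are irreducible, and $B_c$ is the conjugate of $B_0$ by $\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$.*

*Proof.* Suppose first that $\Delta\Delta'\neq0$. If $h\neq0$, the conic is isomorphic to $\mathbb C^*$ and contains no flat. If $h=0$, it is a parabola. The triples in (2) are pairwise nonisomorphic by Schur's lemma, so they parametrise it.

Otherwise we may assume $\Delta=0$. The conic then consists of one or two lines, exchanged by $y\mapsto-y$. Take $M$ diagonal if $h\neq0$, a Jordan block if $h=0\neq\beta'$, and scalar if $h=\beta'=0$. In each case there are $b_1,b_2,B'$ as in (1) with the required invariants.

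Since $x$ is a nonconstant affine function of $c$, these triples parametrise one line. Transposing all three matrices reverses the sign of $y$. After swapping the basis vectors, this parametrises the other line in the same form. ∎

### 5.2. Gluing

Place the side of $B_c$ inside a small circle $|z|=r$ representing $\gamma$. It has punctures $0,t$, or a pole at $0$ with $Q=(t/z)^{m/2}$. Place the other side outside, with punctures $1,\infty$, or a pole at $\infty$ with $Q=z^{m'/2}$. This defines $t$. For $\mathrm{P_{VI}}$, the curve $\gamma$ determines the fixed singularity and the sheet on which it is approached.

**Proposition 5.2.** *The parametrisation in Lemma 5.1 is the monodromy map of a family truncated at $t=0$, after an affine change of $c$. The family has form (a) or (b) in case (1), and form (c) in case (2).*

*Proof.* Choose a polynomial $\Lambda$ in $M$ with $e^{2\pi i\Lambda}=M$. By the Riemann–Hilbert–Birkhoff correspondence, the two sides are realised by rational systems with solutions
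$$\Psi_{\mathrm{out}}(z)=G(z)z^\Lambda,\qquad \Psi_{\mathrm{in}}(w)=H_c(w)w^\Lambda .$$
Here $G$ is meromorphic at $0$ and $H_c$ is meromorphic at $\infty$. For now we allow apparent singularities and do not require the systems to be traceless.

After multiplying on the left by rational matrices, we may assume $G(0)=I$ and $H_c=I+O(w^{-n})$, for any chosen $n\ge1$. In case (1) we take $H_c$ triangular. Then
$$t^\Lambda\Psi_{\mathrm{in}}(z/t)=J(z)z^\Lambda,\qquad J(z)=t^\Lambda H_c(z/t)t^{-\Lambda}.$$

We claim that $H_c$ can be chosen so that $J$, on $|z|=r$, is holomorphic and invertible over $S$, and equal to $I$ at its origin. There are four cases.

- *Case (1), $M$ diagonal.* Take $H_c$ to be the conjugate of $H_1$ by $\operatorname{diag}(c,1)$. The claim holds with $u=ct^\mu$ and $\mu=n+\Lambda_{11}-\Lambda_{22}$. For large $n$, $\operatorname{Re}\mu>0$.
- *Case (1), $M$ a Jordan block, $b_1\neq b_2$.* The $B_c$ are unipotent conjugates of $B_0$. After rescaling $c$, we may take $J$ to be the conjugate of $H_0(z/t)$ by $\left(\begin{smallmatrix}1&(c+\log t)/2\pi i\\0&1\end{smallmatrix}\right)$. The matrix $H_0(z/t)-I$ is triangular and divisible by $t$. This gives form (b).
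- *Case (1), $M$ a Jordan block, $b_1=b_2$.* The inner side has two punctures. After rescaling $c$, take
$$H_c=(1-1/w)^\lambda\begin{pmatrix}1&c\log(1-1/w)\\0&1\end{pmatrix},\qquad e^{2\pi i\lambda}=b_1 .$$
This commutes with $\Lambda$, and the claim holds with $u=ct$.
- *Case (2).* Conjugate as in the second case. The result is now quadratic in $c+\log t$, which gives form (c).

Consider the factorisation problem $R_-G=R_+J$ on $|z|=r$, where $R_+$ is holomorphic inside, $R_-$ is holomorphic outside, and $R_-(\infty)=I$. Its singular integral operator is Fredholm and depends holomorphically on the point of $S$. At the origin the operator is invertible, with solution $R_-=I$, $R_+=G$. By the analytic Fredholm theorem, $R_\pm$ are meromorphic on $S$.

The functions $R_-\Psi_{\mathrm{out}}$ and $R_+t^\Lambda\Psi_{\mathrm{in}}(z/t)$ now glue to a solution $Y$ with the required monodromy data. Its logarithmic derivative is rational in $z$, with coefficients in the field $\mathcal K$ of meromorphic functions on $S$.

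It remains to remove apparent singularities and restore the exponents. For general $c$, the monodromy at each puncture is not scalar. So at every point there is a unique lattice with the local form of Section 2.1, or with no pole if the point is regular. Each is determined algebraically by finitely many Laurent coefficients, and is therefore defined over $\mathcal K$.

By a theorem of Heu [He], the bundle underlying an irreducible traceless meromorphic rank two connection on the sphere is trivial at a general point of its universal isomonodromic deformation. Hence the bundle defined by our lattices is trivial over $\mathcal K$. In a basis of global sections, the connection is the required matrix $F(z;t,u)$. ∎

The Painlevé coordinates are rational in the coefficients of $F$, so they too are meromorphic on $S$. Near $t=0$ they are quotients of convergent power series in $t$ and $u$.

Lemma 5.1 and Proposition 5.2 complete the proof of Theorem A.

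## 6. Conclusion

Truncation is detected by polynomial parametrisation, whichever model of the monodromy variety is used. This proves Conjecture 1.1 and accounts for the additional conics of [RS]. It also answers Problem 1.2 for the first, second and fourth Painlevé hierarchies. In each case without a constant trace, the arcs of a flat provide a phase function and hence a ray of times along which its solutions are truncated.

We have not treated flats with a constant trace when $g>1$, such as those of Fuchsian Garnier systems. They should correspond to degenerations with several time scales. Nor have we determined the maximal sectors of truncation. In higher rank, the tree in Lemma 3.1 becomes a building, and one may expect webs to replace arcs.
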